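\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{trace}

\title{Normal holonomy, roots and rational shape operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olmos and Ria\~no-Ria\~no characterized the most singular orbits of $s$-representations, among the homogeneous submanifolds of the sphere with a non-transitive irreducible normal holonomy factor, by a rationality property of the traceless shape operator. We give a short proof of their theorem. The property forces the eigenvalue functions on a section to be rational combinations of the roots of the holonomy factor, up to a common scalar. From this we deduce that they are constant under parallel transport. One application of the Codazzi identity then controls the mean curvature. We also determine which of the other orbits have the rationality property.
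\end{abstract}

\maketitle

\section{Introduction}

An $s$-representation is the isotropy representation of a semisimple Riemannian symmetric space. Its orbits have \emph{constant principal curvatures}: the eigenvalues of the shape operator $A_{\xi(t)}$ are constant whenever $\xi(t)$ is a parallel normal field along a curve. The rank rigidity theorems recover such an orbit from much less information. We will use the following one. It is due to Console and Olmos and incorporates Thorbergsson's theorem; for this formulation see \cite[Theorem 2.3]{OR1}.

\begin{teo}[\cite{CO,Th}]\label{rank}
Let $M'$ be a submanifold of a sphere of $\R^N$, of codimension at least $2$ in that sphere, all of whose open parts are full and irreducible in $\R^N$. Suppose that $M'$ has a parallel normal field whose shape operator has constant eigenvalues and is not a multiple of the identity. Then $M'$ is an open part of an orbit of an irreducible $s$-representation.
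\end{teo}

Olmos \cite{O2} conjectured that the orbits of $s$-representations are the only full irreducible homogeneous submanifolds of the sphere, of dimension at least $2$, with non-transitive normal holonomy. He proved this when the normal holonomy fixes a non-zero vector, which leaves the most singular orbits to be characterized. Olmos and Ria\~no-Ria\~no treated the Veronese submanifolds in \cite{OR1}. In \cite{OR2} they obtained a general characterization in terms of the \emph{traceless shape operator}
$$\tilde A_\xi=A_\xi-\tfrac1n(\tr A_\xi)\,\Id,\qquad n=\dim M .$$
An irreducible normal holonomy factor $(\nu_i,\Phi_i)$ has \emph{sections of compact type} if, for every section $\Sigma\subset\nu_i$, the space $\tilde A_\Sigma$ has a basis of operators with rational eigenvalues. Equivalently, $\exp(\sqrt{-1}\,\tilde A_\Sigma)$ is compact.

Our purpose is to give a short proof of this characterization. We state first an auxiliary result, which is the part of \cite[Theorem 1.2]{OR2} that we need. Its proof is given in the last section.

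\begin{teo}\label{traceless}
Let $\nu'$ be a parallel subbundle of the normal bundle of a submanifold of the sphere. Suppose that $\tilde A$ is injective on each fibre of $\nu'$, and that the restricted normal holonomy acts on the fibres with cohomogeneity at least $2$. If $\tilde A_{\xi(t)}$ has constant eigenvalues for every parallel field $\xi(t)\in\nu'$ along a curve, then so does $A_{\xi(t)}$.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3]{OR2}}]\label{main}
Let $M^n\subset S^{N-1}$, $n\geq2$, be a full irreducible homogeneous submanifold, and let $(\nu_i,\Phi_i)$ be a non-transitive irreducible factor of its normal holonomy. Consider the assertions:
\begin{itemize}
\item[(a)] $M$ is an orbit of an irreducible $s$-representation.
\item[(b)] $(\nu_i,\Phi_i)$ has sections of compact type.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. Conversely, {\rm(a)} implies {\rm(b)} if the orbit is most singular. In particular, the two assertions are equivalent when the normal holonomy fixes no non-zero vector.
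\end{teo}

The condition ``most singular'' is not printed in the statement of \cite[Theorem 1.3]{OR2}. It does appear in the abstract of that paper, and it is assumed in the proof there. Without it, the implication (a) $\Rightarrow$ (b) is false (Remark \ref{example}). Proposition \ref{converse} decides (b) for every orbit, most singular or not.

The outline of our proof of (b) $\Rightarrow$ (a) comes from \cite{OR1,OR2}. One shows that the eigenvalues of $\tilde A$, and then those of $A$, are constant under parallel transport, and one applies Theorem \ref{rank} to a holonomy tube. The use of Simons' theorem, and the idea that rational data cannot vary continuously, also come from there. The difference lies in the two main steps.

In \cite{OR2} the first step uses variations of compact flats in $\mathrm{SU}_n/\mathrm{SO}_n$, an integrability argument, a second holonomy system, a splitting lemma for curvature tensors, a homothety theorem from \cite{OR1}, and the theorem that the transitive group acts by normal parallel transports. We replace all of these by two elementary lemmas on eigenvalues and roots (Lemmas \ref{roots} and \ref{constant}). The second step is carried out in \cite{OR2} on a family of holonomy tubes, by means of the Dupin condition. We apply the classical Codazzi computation behind that condition directly on $M$, and these tubes are not needed. Our proof of (a) $\Rightarrow$ (b) is a shortened form of the one in \cite{OR2}.

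No result proved in \cite{OR1} or \cite{OR2} is used. Besides textbook material, we quote Theorem \ref{rank}, the normal holonomy theorem, Simons' theorem and a theorem of Heintze and Olmos. The original proof relies on these as well.

\section{Preliminaries}

General references are \cite{BCO,He}. Submanifolds are connected and may be immersed. Fullness and irreducibility refer to $\R^N$, while the normal holonomy of $M$ is taken in the sphere.

A homogeneous submanifold is complete and real analytic. Hence, if it is full and irreducible, so is each of its open parts (by the de Rham theorem and Moore's lemma). For the same reason, two homogeneous submanifolds with a common open part coincide.

\subsection{Roots of an $s$-representation}
Let the connected group $K$ act on $V$ as an irreducible $s$-representation, and let $\mathfrak k\oplus V$ be the associated Cartan decomposition of non-compact type. The sections are the maximal abelian subspaces of $V$. They are conjugate under $K$ and they cover $V$. Their dimension $r$ is at least $2$ exactly when $K$ is not transitive on the unit sphere.

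A section $\Sigma$ has an irreducible system of restricted roots $\Delta\subset\Sigma^*$. There is an orthogonal decomposition $V=\Sigma\oplus\bigoplus_{\alpha>0}V_\alpha$ such that
\begin{equation}\label{root}
[\xi,\eta]=0\iff\alpha(\xi)=0\qquad(\xi\in\Sigma,\ 0\neq\eta\in V_\alpha).
\end{equation}
Since $\Delta$ is irreducible, the highest root is a combination of the simple roots in which every coefficient is a positive integer. The set
$$\Sigma_\Q=\{\xi\in\Sigma:\alpha(\xi)\in\Q\text{ for all }\alpha\in\Delta\}$$
is dense in $\Sigma$.

By Heintze and Olmos \cite{HO}, the restricted normal holonomy group of a full orbit of an $s$-representation is the image of the connected isotropy group under the slice representation. As a consequence, the local parallel normal fields of such an orbit are the locally equivariant ones.

\subsection{Normal holonomy}
The normal holonomy theorem \cite{O1} gives decompositions
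$$\nu_pM=\nu_0\oplus\dots\oplus\nu_m,\qquad\Phi=\Phi_1\times\dots\times\Phi_m$$
of the normal space and of the restricted normal holonomy group. Here $\Phi_i$ acts on $\nu_i$ as an irreducible $s$-representation, and trivially on the other summands. The irreducible factors are the pairs $(\nu_i,\Phi_i)$ with $i\geq1$.

The normal curvature $R^\perp$ takes values in the Lie algebra of $\Phi$, and sections are perpendicular to the orbits. So the Ricci identity
$$\langle R^\perp_{X,Y}\xi,\eta\rangle=\langle[A_\xi,A_\eta]X,Y\rangle$$
shows that the shape operators of a section $\Sigma$ commute. There are therefore an orthonormal tangent basis $e_1,\dots,e_n$ and forms $\lambda_1,\dots,\lambda_n\in\Sigma^*$, the \emph{weights}, such that
\begin{equation}\label{weights}
\tilde A_\xi e_j=\lambda_j(\xi)e_j\qquad(\xi\in\Sigma).
\end{equation}

Now let $M$ and $(\nu_i,\Phi_i)$ be as in Theorem \ref{main}. On the universal cover $\hat M$ of $M$, the space $\nu_i$ extends to a parallel subbundle $\nu'$. A connected group of ambient isometries that is transitive on $M$ lifts to a connected group that is transitive on $\hat M$. The latter permutes the finitely many irreducible factors, so it preserves $\nu'$. It follows that:
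\begin{itemize}
\item the Hilbert--Schmidt norm of $\tilde A|_{\nu'}$ is constant;
\item the curvature of $\nu'$ vanishes nowhere, since $\nu'$ is not flat;
\item if (b) holds at one point, it holds at all points.
\end{itemize}
Let $(V,K)$ denote the fibre of $\nu'$ and its holonomy group at an arbitrary point.

\begin{lema}\label{commute}
For $\xi,\eta\in V$, one has $[\tilde A_\xi,\tilde A_\eta]=0$ if and only if $[\xi,\eta]=0$.
\end{lema}

\begin{proof}
Consider the adapted normal curvature tensor of \cite{O1} on $V$,
$$\langle\mathcal R_{\xi,\eta}\xi',\eta'\rangle=-\tr\big([A_\xi,A_\eta][A_{\xi'},A_{\eta'}]\big).$$
It is an algebraic curvature tensor. By the Ricci identity it is non-zero and takes values in $\mathfrak k$. Simons' theorem \cite{Si} (see also \cite{O3}) says that, for a connected compact group acting irreducibly and not transitively on the sphere, such a tensor is invariant and unique up to a scalar. Hence $\mathcal R_{\xi,\eta}$ is a fixed non-zero multiple of $\mathrm{ad}[\xi,\eta]|_V$. On the other hand, $\mathcal R_{\xi,\eta}=0$ if and only if $[A_\xi,A_\eta]=0$, because $\langle\mathcal R_{\xi,\eta}\xi,\eta\rangle=\|[A_\xi,A_\eta]\|^2$. Finally, $[A_\xi,A_\eta]=[\tilde A_\xi,\tilde A_\eta]$.
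\end{proof}

\section{Proof of {\normalfont(b) $\Rightarrow$ (a)} of Theorem \ref{main}}

We keep the notation $\hat M$, $\nu'$, $V$, $K$, and we assume (b).

\begin{lema}\label{roots}
The map $\tilde A$ is injective on $V$. For each section $\Sigma\subset V$ there is a real number $c\neq0$ such that, for all $\xi\in\Sigma_\Q$, the eigenvalues of $\tilde A_\xi$ lie in $c\,\Q$.
\end{lema}

\begin{proof}
Let $\alpha$ be a root and let $0\neq\eta\in V_\alpha$. In the basis \eqref{weights}, the entries of $[\tilde A_\xi,\tilde A_\eta]$ are
$$(\lambda_j-\lambda_k)(\xi)\,\langle\tilde A_\eta e_k,e_j\rangle .$$
By Lemma \ref{commute} and \eqref{root}, the common kernel of these linear forms in $\xi\in\Sigma$ is $\ker\alpha$. So \emph{some difference $\lambda_j-\lambda_k$ is a non-zero multiple of $\alpha$}. Since the roots span $\Sigma^*$, the map $\tilde A$ is injective on every section, and hence on $V$.

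By (b), $\Sigma$ has a basis on which all the weights take rational values. Let $\Lambda\subset\Sigma^*$ consist of all the forms that are rational on this basis. It is a $\Q$-vector space of dimension $r$. It contains the weights, and hence a non-zero multiple of each root.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and let $\theta=\sum m_l\alpha_l$ be the highest root. Choose non-zero numbers $c_l$ and $c$ with $c_l\alpha_l\in\Lambda$ and $c\,\theta\in\Lambda$. The $c_l\alpha_l$ form a $\Q$-basis of $\Lambda$, so each coordinate $c\,m_l/c_l$ of $c\,\theta$ is rational. As $m_l$ is a positive integer, $c_l\in c\,\Q$. Thus every weight is $c$ times a rational combination of roots.
\end{proof}

\begin{lema}\label{constant}
If $\xi(t)\in\nu'$ is parallel along a curve in $\hat M$, then $\tilde A_{\xi(t)}$ has constant eigenvalues.
\end{lema}

\begin{proof}
Identify the fibres of $\nu'$ along the curve with $V$ by parallel transport. This identifies the holonomy groups, their sections and their roots. For $\xi\in V$, let $\mu_t(\xi)\in\R^n$ be the list of eigenvalues of $\tilde A_\xi$ at time $t$, in increasing order. It is continuous in $(t,\xi)$, and it is non-zero if $\xi\neq0$.

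Fix a section $\Sigma$ and a vector $0\neq\xi_0\in\Sigma_\Q$. Let $f(t)>0$ be the largest entry of $\mu_t(\xi_0)$. For $\xi\in\Sigma_\Q$, Lemma \ref{roots} gives $\mu_t(\xi)/f(t)\in\Q^n$ for every $t$. This quotient is continuous in $t$, so it is constant. Since $\Sigma_\Q$ is dense, we obtain
\begin{equation}\label{scale}
\mu_t(\xi)=s_\Sigma(t)\,\mu_0(\xi)\qquad\text{for all }\xi\in\Sigma,
\end{equation}
where $s_\Sigma(t)=f(t)/f(0)>0$.

By \eqref{scale}, two sections with a common non-zero vector have the same factor $s_\Sigma$. By \eqref{root}, each vector of $V_\alpha$ lies in a section that contains $\ker\alpha$, and $\ker\alpha\neq0$ because $r\geq2$. So \eqref{scale} also holds, with the same factor, for every $\xi\in V_\alpha$.

Choose an orthonormal basis $(\xi_a)$ of $V$ adapted to $\Sigma\oplus\bigoplus_{\alpha>0}V_\alpha$. Then
$$\sum_a|\mu_t(\xi_a)|^2=s_\Sigma(t)^2\sum_a|\mu_0(\xi_a)|^2 .$$
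The left side is the squared norm of $\tilde A|_{\nu'}$, which is constant and non-zero. Hence $s_\Sigma\equiv1$. Every vector of $V$ lies in a section, so the lemma follows from \eqref{scale}.
\end{proof}

By Lemmas \ref{roots} and \ref{constant}, Theorem \ref{traceless} applies. Thus $A_{\xi(t)}$ has constant eigenvalues for every parallel field $\xi(t)\in\nu'$. We finish with the standard holonomy tube argument.

Choose $0\neq\xi\in V$ with $1$ not an eigenvalue of $A_\xi$. The parallel translates of $\xi$ along all curves form a fibre bundle $B\subset\nu'$ over $\hat M$, with fibre $K\cdot\xi$. For every $\zeta\in B$, the operator $A_\zeta$ has the same eigenvalues as $A_\xi$. Let $x$ denote the foot point of $\zeta$, and regard $x$ and $\zeta$ as $\R^N$-valued functions on $B$. On the horizontal lift of a tangent vector $X$, and on a vertical vector $v$, their differentials are
$$dx=X,\quad d\zeta=-A_\zeta X,\qquad\text{respectively}\qquad dx=0,\quad d\zeta=v .$$
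So $x+\zeta$ immerses $B$ in the sphere of radius $\sqrt{1+|\xi|^2}$, and $\zeta$ is a parallel normal field of this immersion. Its shape operator is $A_\zeta(\Id-A_\zeta)^{-1}$ horizontally and $-\Id$ vertically. This operator has constant eigenvalues. It is not a multiple of the identity, because $a/(1-a)\neq-1$ for every $a\neq1$.

Let $M'$ be a small open part of this tube. Its codimension in the sphere is at least $r\geq2$. The map $\pi(y)=y-\zeta(y)$ is a submersion of $M'$ onto an open part of $M$.

Suppose that an open part of $M'$ is a product $M_1\times M_2\subset\R^{N_1}\times\R^{N_2}$ with $N_1,N_2>0$. We allow a factor to be a point, which covers the failure of fullness. Since $\zeta$ is parallel, $d\zeta$ preserves $TM_1$ and $TM_2$, so $\pi$ is a product map. Then an open part of $M$ is such a product too, which is impossible.

Theorem \ref{rank} now shows that $M'$ is an open part of an orbit $L\cdot q$ of an irreducible $s$-representation, with $q\in M'$. The parallel field $\zeta$ is locally $L$-equivariant by \cite{HO}, and hence so is $\pi$. Thus $M$ and $L\cdot\pi(q)$ have a common open part, and they coincide. \qed

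\section{Proof of {\normalfont(a) $\Rightarrow$ (b)} of Theorem \ref{main}}

Let $M=L\cdot p$ be as in Theorem \ref{main}, where $L$ is connected and acts as an irreducible $s$-representation. Let $\mathfrak a$ be a section of $L$ through $p$, with root system $\Psi$.

By \cite{HO}, the normal holonomy is the slice representation of $L_p^0$. Its irreducible factors therefore correspond to the irreducible components of the root system $\{\beta\in\Psi:\beta(p)=0\}$. Let $\Delta$ be the component that corresponds to $(\nu_i,\Phi_i)$. The coroots $\alpha^\vee$, $\alpha\in\Delta$, span a section $\Sigma\subset\mathfrak a$ of this factor. Its other sections are $L_p^0$-conjugate to $\Sigma$, so it suffices to test (b) on $\Sigma$.

The form $\xi\mapsto\tr A_\xi$ is $L_p^0$-invariant, so it vanishes on $\nu_i$. Hence, by the usual formula for the principal curvatures of an orbit \cite{BCO}, the eigenvalues of $\tilde A_\xi=A_\xi$ for $\xi\in\Sigma$ are
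\begin{equation}\label{eigen}
-\beta(\xi)/\beta(p)\qquad(\beta\in\Psi,\ \beta(p)\neq0).
\end{equation}

\begin{prop}\label{converse}
Assertion {\rm(b)} holds if and only if there is a real number $b\neq0$ such that $\beta(p)\in b\,\Q$ for all $\beta\in\Psi$ with $\beta|_\Sigma\neq0$.
\end{prop}

\begin{proof}
The numbers $\beta(\alpha^\vee)$ are integers. If $b$ exists, then the vectors $b\,\alpha^\vee$, $\alpha\in\Delta$, span $\Sigma$, and by \eqref{eigen} their shape operators have rational eigenvalues.

Conversely, assume (b) and take $c$ as in Lemma \ref{roots}. If $\beta|_\Sigma\neq0$ and $\beta(p)\neq0$, choose $\alpha\in\Delta$ with $\beta(\alpha^\vee)\neq0$. Since $\alpha^\vee\in\Sigma_\Q$, we get $\beta(\alpha^\vee)/\beta(p)\in c\,\Q$. So $b=1/c$ has the required property.
\end{proof}

The orbit $M$ is most singular if and only if its normal holonomy fixes no non-zero vector. In that case $p$ lies on an edge of a Weyl chamber, that is, all the simple roots but one vanish at $p$. All the numbers $\beta(p)$ are then integer multiples of a single one, and (b) follows from Proposition \ref{converse}. \qed

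\begin{nota}\label{example}
Let $\mathrm{SO}_5$ act by conjugation on the traceless symmetric matrices. Let $p$ be the unit vector in the direction of the traceless part of $\mathrm{diag}(0,0,0,1,\sqrt2)$. Its orbit is full and irreducible. The normal holonomy has a non-transitive irreducible factor, namely $\mathrm{SO}_3$ acting on the traceless symmetric $3\times3$ matrices. The roots $x_4-x_1$ and $x_5-x_1$ are non-zero on the diagonal section of this factor, and their values at $p$ have ratio $\sqrt2$. So (a) holds and (b) fails.
\end{nota}

\section{The proof of Theorem \ref{traceless}}

Write $A_\xi=\tilde A_\xi+h(\xi)\Id$ for $\xi\in\nu'$. We must show that the form $h$ is parallel.

Let $\xi\in\nu'_x$ and $X\in T_xM$. Transport $\xi$ and an orthonormal tangent frame in parallel along a curve with initial velocity $X$. By hypothesis, the matrix of $\tilde A_{\xi(t)}$ stays in one orthogonal conjugacy class. Hence $(\nabla_X\tilde A)_\xi=[\Omega,\tilde A_\xi]$ for some skew-symmetric $\Omega$. It follows that
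\begin{equation}\label{first}
\langle(\nabla_XA)_\xi Y,Z\rangle=(\nabla_Xh)(\xi)\,\langle Y,Z\rangle
\end{equation}
whenever $Y$ and $Z$ lie in the same eigenspace of $\tilde A_\xi$.

Let $\Sigma\subset\nu'_x$ be a section, and let $e_j$ and $\lambda_j$ be as in \eqref{weights}. If $k\neq j$ and $\xi\in\ker(\lambda_j-\lambda_k)$, then \eqref{first} and the Codazzi identity give
$$(\nabla_{e_j}h)(\xi)=\langle(\nabla_{e_j}A)_\xi e_k,e_k\rangle=\langle(\nabla_{e_k}A)_\xi e_j,e_k\rangle=0 .$$

Fix $j$. If all the forms $\lambda_j-\lambda_k$ vanish at $\xi\in\Sigma$, then $\tilde A_\xi$ is scalar and traceless, so $\xi=0$ by injectivity. These forms therefore span $\Sigma^*$. Since $\dim\Sigma\geq2$, two of them are linearly independent, and their kernels span $\Sigma$. Thus $\nabla_{e_j}h$ vanishes on $\Sigma$. This holds for every $j$, and the sections cover $\nu'_x$. Hence $\nabla h=0$. \qed

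\end{document}
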